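\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calJ}{{\cal J}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calS}{{\cal S}}
\newcommand{\bl}{\bar{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dP}{\,d\calP}

\begin{document}

\title{The exact extremal energy in point vortex mean field theory with arbitrary intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary distribution of vortex intensities on $[-1,1]$ and an arbitrary closed surface, we determine the minimum of the associated Trudinger--Moser functional up to $o(1)$ as the parameter tends to its extremal value. It is the sum of an explicit logarithmic integral and the minimum of a renormalized energy, which also identifies the limits of minimizers. No assumption on the blowup is made. On the round sphere, we show that the extremal infimum is attained only when there is a single non-zero intensity.
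\end{abstract}

\section{Introduction}

This paper computes the least energy of a system of many point vortices with distributed intensities at the extremal parameter. Let $\Omega$ be a closed, connected, orientable Riemannian surface, scaled so that $|\Omega|=1$, and let $\calP\neq\delta_0$ be a Borel probability measure on $I=[-1,1]$. The mean field equation of \cite{onsager,ss08},
\begin{equation}
-\Delta v=\lambda\int_I\alpha\Big(\frac{e^{\alpha v}}{\int_\Omega e^{\alpha v}}-1\Big)\calP(d\alpha),\qquad \int_\Omega v=0,
\label{eq:mf}
\end{equation}
describes the critical points of
\[
J_\lambda(v)=\frac12\int_\Omega|\nabla v|^2-\lambda\int_I\log\Big(\int_\Omega e^{\alpha v}\Big)\calP(d\alpha)
\]
on $E=\{v\in H^1(\Omega)\mid\int_\Omega v=0\}$. Put $j_\lambda=\inf_EJ_\lambda$. Ricciardi and Suzuki \cite{rs14} proved that $j_\lambda$ is finite for $\lambda<\bl$ and equals $-\infty$ for $\lambda>\bl$, where
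\begin{equation}
\bl=\inf\Big\{\frac{8\pi\calP(K)}{(\int_K\alpha\dP)^2}\ \Big|\ K\subset[0,1]\ \mbox{or}\ K\subset[-1,0],\ \int_K\alpha\dP\ne0\Big\}.
\label{eq:bl}
\end{equation}
For $\lambda<\bl$ the direct method gives a minimizer, which is a smooth solution of \eqref{eq:mf}.

At $\lambda=\bl$, the bound $j_{\bl}>-\infty$ holds when $\calP$ has finite support \cite{sw05,ors10}. Suzuki, Takahashi and Zhang \cite{stz14} stated it for measures on $[0,1]$ under \emph{residual vanishing}. This means that, along minimizers $v_i$ of $J_{\lambda_i}$ with $\lambda_i\uparrow\bl$, the measures
\begin{equation}
\nu_i=\lambda_i\int_I\frac{\alpha e^{\alpha v_i}}{\int_\Omega e^{\alpha v_i}}\calP(d\alpha)
\label{eq:nu}
\end{equation}
converge to a finite sum of point masses. Suzuki and Toyota \cite{st26} pointed out that the argument also needs a mass identity, studied in \cite{st18}. They proved $j_{\bl}>-\infty$ for one-sided and two-sided measures supported in $\{|\alpha|>1/2\}$.

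Less is known about the value of $j_{\bl}$. For $\calP=\delta_1$, it is either attained or given by the maximum of the Robin function \cite{djlw97,nt98}; see \cite{zhou08} for the intensities $\pm1$. We obtain the corresponding result for every $\calP$. It has to allow for a residual mass, for both signs, and for infinitely many scales of concentration.

\medskip
The following functions govern the answer:
\[
\theta_\lambda(\alpha)=1-\frac{\lambda}{2\pi}\int_I(\alpha\beta-\alpha^2)_+\calP(d\beta),\qquad
\Theta(\lambda)=\frac12\int_I\log\theta_\lambda\dP,
\]
\[
\Gamma_\lambda(y)=\frac{2\pi}{\lambda}y^2-\int_I(\beta y-1)_+\calP(d\beta)=\frac{2\pi}{\lambda}y^2\,\theta_\lambda(1/y).
\]
We omit the subscript when $\lambda=\bl$. Maximizing $\alpha\int_K\beta\dP-\alpha^2\calP(K)$ in $\alpha$ and $K$ shows that \eqref{eq:bl} is equivalent to $\min\theta=0$. Hence
\[
Z=\{\alpha\in\R\mid\theta(\alpha)=0\}
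\]
is a non-empty compact subset of $(-1,1)\setminus\{0\}$. A \emph{gap} is a component of $\R\setminus Z$ that does not contain $0$.

The concentrated part of the energy depends only on $\calP$. For a concave non-decreasing function $\phi$ on $\R$ or on a half-line $[t_1,\infty)$, put
\[
N_\phi(\alpha)=\int e^{\alpha\phi(t)-t}dt\Big/\max_t e^{\alpha\phi(t)-t}.
\]
To a gap $U=(\alpha_1,\alpha_2)$ with $0<\alpha_1<\alpha_2\le\infty$ we assign the number
\begin{equation}
b(U)=\inf_\phi\Big\{\int_\R\Gamma(\phi')\,dt-\int_U\log(\sqrt\theta N_\phi)\dP\Big\},
\label{eq:b}
\end{equation}
where $\phi$ is concave on $\R$, $\phi'(-\infty)=1/\alpha_1$, $\phi'(+\infty)=1/\alpha_2$ and $\int\Gamma(\phi')<\infty$. One may think of $\phi(-\log\pi|x|^2)$ as a radial bubble carrying the intensities in $U$. For positive $z\in Z$ let
\begin{equation}
\calB(z)=\sum_{U\subset(z,\infty)}b(U)+\frac12\Big(\log\frac{e}{2\pi}\Big)\calP(Z\cap[z,1]).
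\label{eq:B}
\end{equation}
The sum over gaps converges absolutely by Lemma \ref{lem:b}. For negative $z\in Z$ we define $\calB(z)$ by reflecting $\calP$, and we put $\calB(\pm\infty)=0$.

The other part of the energy depends on the surface. We say that $v$ has a \emph{pole of mass} $n\ne0$ at a point if
\begin{equation}
\nabla v=-\frac{n}{2\pi}\frac{x}{|x|^2}+o(|x|^{-1})
\label{eq:pole}
\end{equation}
in an isothermal coordinate $x$ centered there; the conformal factor is always taken to be $1$ at $x=0$. Let $\calX$ be the set of functions of mean zero that are $C^1$ except for at most one pole of mass $n_+>0$ and at most one pole of mass $n_-<0$, subject to
\[
z_\pm:=4\pi/n_\pm\in Z.
\]
If a pole is absent we put $z_\pm=\pm\infty$. With $^*$ denoting the non-increasing rearrangement on $(0,1)$, let
\[
\ell_\alpha(v)=\sup_{0<s\le1/2}\{(\alpha v)^*(s)+\log s\},\qquad M_v(\alpha)=e^{-\ell_\alpha(v)}\int_\Omega e^{\alpha v},
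\]
\[
D_\lambda(v)=\frac1{2\lambda}\int_\Omega|\nabla v|^2-\int_I\ell_\alpha(v)\calP(d\alpha).
\]
For $v\in\calX$ we define $D(v)$ as the limit of $D(v^k)$ as $k_\pm\to\infty$, where $v^k=\max\{-k_-,\min\{v,k_+\}\}$. The \emph{renormalized energy} is
\begin{equation}
\calJ(v)=D(v)-\int_{(z_-,z_+)}\log(\sqrt\theta M_v)\dP+\calB(z_+)+\calB(z_-),
\label{eq:J}
\end{equation}
with $\calJ(v)=+\infty$ if $D(v)=+\infty$. By Lemma \ref{lem:def} it is well defined, with values in $(-\infty,+\infty]$. If $v$ has no pole, then $\calJ(v)=J_{\bl}(v)/\bl-\Theta(\bl)$.

\begin{thm}\label{thm:main}
For every $\Omega$ and $\calP$, the functional $\calJ$ attains a finite minimum on $\calX$, and
\begin{equation}
\frac{j_\lambda}{\lambda}=\Theta(\lambda)+\min_{\calX}\calJ+o(1)\qquad\mbox{as }\lambda\uparrow\bl.
\label{eq:main}
\end{equation}
If $\lambda_i\uparrow\bl$ and $v_i$ minimizes $J_{\lambda_i}$, then a subsequence of $v_i$ converges to a minimizer of $\calJ$, in $L^1(\Omega)$ and in $C^1_{loc}$ outside a finite set.
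\end{thm}

Since $J_\lambda/\lambda$ decreases to $J_{\bl}/\bl$, it follows that
\begin{equation}
j_{\bl}=\bl\,\big(\Theta(\bl)+\min_\calX\calJ\big).
\label{eq:value}
\end{equation}
This value is attained exactly when $\calJ$ has a minimizer without poles, and it is finite exactly when $\Theta(\bl)$ is. The boundedness results of \cite{sw05,ors10,st26} for $J_{\bl}$ are included, because $Z\subset[-1/2,1/2]$ and $\calP$ has no atom in $Z$ (Lemma \ref{lem:gamma}).

The energy takes a familiar form when the regular part of $v$ is $C^1$. Let $G$ be the Green function with mean zero, and define the Robin function $R$ by $G(x,x')=-\frac1{2\pi}\log{\rm dist}(x,x')+R(x')+o(1)$ as $x\to x'$. If $v=u+\sum_\pm n_\pm G(\cdot,x_\pm)\in\calX$ with $u\in C^1(\Omega)$, we shall see that
\begin{align}
\calJ(v)={}&\frac1{2\bl}\Big\{\int_\Omega|\nabla u|^2-\sum_\pm n_\pm^2\Big(R(x_\pm)+\frac{\log\pi}{4\pi}\Big)-2n_+n_-G(x_+,x_-)\Big\}\nonumber\\
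&-\int_{(z_-,z_+)}\log\Big(\sqrt\theta\int_\Omega e^{\alpha v}\Big)\dP+\calB(z_+)+\calB(z_-),
\label{eq:explicit}
\end{align}
where terms belonging to an absent pole are dropped. In the setting of \cite{stz14} this gives the next result.

\begin{thm}\label{thm:rv}
Let ${\rm supp}\,\calP\subset[0,1]$ and $p=\calP((0,1])$, and suppose that residual vanishing occurs along some sequence of minimizers. Then $\nu_i$ concentrates at a single maximum point of $R$, and
\begin{equation}
\frac{j_\lambda}\lambda=\Theta(\lambda)+\calB(\min Z)-p\,(4\pi\max R+\log\pi)+o(1)\qquad\mbox{as }\lambda\uparrow\bl.
\label{eq:rv}
\end{equation}
For $\calP=4a^2\delta_1+2a^2\alpha^{-3}\chi_{[a,1/2]}\,d\alpha$ with $0<a<1/2$, residual vanishing occurs, $\bl=2\pi/a^2$, and
\begin{equation}
\frac{j_\lambda}\lambda=\frac{1-4a^2}{2}\log\frac{e(\bl-\lambda)}{2\pi\bl}-4a^2-4\pi\max R-\log\pi+o(1).
\label{eq:example}
\end{equation}
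\end{thm}

By \eqref{eq:example}, residual vanishing alone does not imply $j_{\bl}>-\infty$, so Theorem 1 of \cite{stz14} does need a further hypothesis.

On a general surface we do not decide which poles the minimizers of $\calJ$ have. On the sphere we do: every intensity that can concentrate does so.

\begin{thm}\label{thm:sphere}
Let $\Omega$ be the round sphere. Then $j_{\bl}$ is attained if and only if the restriction of $\calP$ to $I\setminus\{0\}$ is a point mass. In all other cases, every limit of minimizers in Theorem \ref{thm:main} satisfies $Z\cap(z_-,z_+)=\emptyset$.
\end{thm}

For two intensities on a disc, non-existence at $\bl$ was shown in \cite{rt17}.

\medskip
The proof of Theorem \ref{thm:main} rests on two propositions. The first is a version of \eqref{eq:main} that is uniform in $\calP$.

\begin{pro}\label{pro:unif}
There is a constant $C$ depending only on $\Omega$ such that $|j_\lambda/\lambda-\Theta(\lambda)|\le C$ for all $\calP$ and all $0<\lambda<\bl$.
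\end{pro}

The second computes the energy of the concentrated intensities.

\begin{pro}\label{pro:1d}
Let $z\in Z$ be positive. For $\psi$ continuous, concave and non-decreasing on a half-line, with $\psi'\in L^2$, put
\[
S_\lambda(\psi)=\int\Gamma_\lambda(\psi')\,dt-\int_{(z,1]}\log(\sqrt{\theta_\lambda}N_\psi)\dP.
\]
Then $\inf_\psi S_\lambda(\psi)\to\calB(z)$ as $\lambda\uparrow\bl$. The same holds under the constraint $0<\psi'\le1/z$.
\end{pro}

Here is an outline of the argument. We start from the identity
\begin{equation}
F_\lambda(v):=\frac{J_\lambda(v)}{\lambda}-\Theta(\lambda)=D_\lambda(v)-\int_I\log(\sqrt{\theta_\lambda}M_v)\dP.
\label{eq:F}
\end{equation}
As in \cite{moser71,cc86}, we rearrange $v$ and use the variable $t=-\log s$. We then pass to a concave majorant $\phi$ and take the distribution $L$ of $\phi'$ as the unknown. The cost $\int\Gamma_\lambda(\phi')$ is linear in $L$, and $N_\phi$ is monotone in $L$. Mass placed at a zero of $\Gamma$ costs nothing in the limit, so the gaps decouple. On $Z$ itself the optimal densities are asymptotically Gaussian in $t$, which produces the constant $e/2\pi$. Finally, we cut a minimizer at a high level and apply Proposition \ref{pro:1d} above that level; the reverse operation gives matching test functions. No pointwise estimate of Y.Y.~Li type is needed.

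Section \ref{sec:pre} collects one-dimensional facts. Propositions \ref{pro:unif} and \ref{pro:1d} are proved in Sections \ref{sec:unif} and \ref{sec:1d}, Theorem \ref{thm:main} in Section \ref{sec:main}, and Theorems \ref{thm:rv} and \ref{thm:sphere} in Section \ref{sec:app}. The Appendix proves a lemma from Section \ref{sec:pre}.

\section{Preliminaries}\label{sec:pre}

We formulate statements for positive intensities. Their counterparts for negative intensities follow on replacing $v$ by $-v$ and reflecting $\calP$, and $\sum_\pm$ denotes the sum of the two versions of an expression.

Let $0<\lambda\le\bl$. Let $Q$ be the image of $\calP|_{(0,1]}$ under $\alpha\mapsto1/\alpha$, and put
\[
\sigma_\lambda(y)=\sqrt{\lambda\Gamma_\lambda(y)/2\pi}=|y|\sqrt{\theta_\lambda(1/y)},\quad Y=\{y>0\mid1/y\in Z\},\quad m_\lambda=\sqrt{8\pi/\lambda}.
\]

\begin{lem}\label{lem:gamma}
{\rm(i)} The function $\sigma_\lambda$ is $1$-Lipschitz, and for $0<r\le y$,
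\[
\int_{[y-r,y+r]}\frac{Q(dy')}{y'}\le\frac{2\pi}\lambda\big(8r+4\sigma_\lambda(y)\big).
\]
{\rm(ii)} We have $Q=(4\pi/\bl)\,y\,dy$ on $Y$, and every positive $z\in Z$ satisfies
\[
\calP(\{z\})=0,\qquad\calP((z,1])=\frac{2\pi}{\bl z^2},\qquad\int_{(z,1]}\alpha\dP=\frac{4\pi}{\bl z}.
\]
{\rm(iii)} $\int\alpha_+\dP\le m_\lambda$, and $m_\lambda y\le4+2\sqrt{\Gamma_\lambda(y)}$ for $y\ge0$.
\end{lem}

\begin{proof}
The function $\gamma=\sigma_\lambda^2$ is non-negative and $\gamma-y^2$ is concave on $\R$. Thus $0\le\gamma(y)+\gamma'(y\pm0)h+h^2$ for all $h$, which gives $|\gamma'(y\pm0)|\le2\sigma_\lambda(y)$. Since $\gamma''=2-\frac\lambda{2\pi}Q(dy)/y$ on $y>0$, (i) follows.

For $\lambda=\bl$ and $y=1/z\in Y$ we have $\gamma(y)=\gamma'(y\pm0)=0$. These are the three identities in (ii). They show that the signed measure $Q-(4\pi/\bl)y\,dy$ gives mass zero to $(0,y]$ for $y\in Y$, and to each bounded component of $(0,\infty)\setminus Y$. Its restriction to $Y$ therefore has zero distribution function.

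The first bound in (iii) follows from \eqref{eq:bl}. It implies $\Gamma_\lambda(y)\ge X^2-2X$ for $X=m_\lambda y/2$, and $X^2-2X\ge(X-2)^2$ when $X\ge2$.
\end{proof}

The \emph{slope measure} of a concave non-decreasing function $\phi$ is $L(H)=|\{t\mid\phi'(t)\in H\}|$. It determines $\phi$ up to translations, and $\int\Gamma_\lambda(\phi')dt=\int\Gamma_\lambda dL$, with the convention $0\cdot\infty=0$. Fix $y=1/\alpha$ and put
\[
H_r^+=(y,y+ry],\qquad H^-_r=[y-ry,y),\qquad g_\pm(\tau)=\inf\{r>0\mid L(H_r^\pm)>\tau\},
\]
where $\inf\emptyset=\infty$. The function $\alpha\phi-t$ is maximal on an interval of length $L(\{y\})$. At distance $\tau$ to the left or right of that interval, its slope has modulus $g_+(\tau)$ or $g_-(\tau)$, respectively. Hence
\begin{equation}
N_\phi(\alpha)=N_L(\alpha):=L(\{y\})+\int_0^\infty\Big(e^{-\int_0^\tau g_+}+e^{-\int_0^\tau g_-}\Big)d\tau.
\label{eq:N}
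\end{equation}
In particular, $N_L(\alpha)$ is non-decreasing in $L(\{y\})$ and in the numbers $L(H_r^\pm)$. Moreover $N_\phi\ge1$ since $\phi'\ge0$, and for every $r>0$,
\begin{equation}
e^{-1}\min\{L(H_r^-),1/r\}\le N_L(\alpha)\le L([y-ry,y+ry])+2/r.
\label{eq:Nbounds}
\end{equation}
We shall compare $L$ with the measure
\[
L^0_\lambda=\frac{y\,dy}{\sigma_\lambda(y)^2},\qquad\mbox{for which}\qquad\Gamma_\lambda\,dL_\lambda^0=\frac{2\pi}\lambda\,y\,dy\quad\mbox{on }\{\sigma_\lambda>0\}.
\]

\begin{lem}\label{lem:N}
{\rm(i)} For every Borel set $A\subset(0,1]\cap\{\theta_\lambda>0\}$,
\[
\int_A\sqrt{\theta_\lambda}N_L\dP\le24\int\Gamma_\lambda\,dL+4\calP(A).
\]
{\rm(ii)} Let $y=1/\alpha$, $\sigma_\lambda(y)>0$ and $0<\eta\le1$. If $L\ge\eta L_\lambda^0$ on $[y-\sigma_\lambda(y)/2,y)$, then $\sqrt{\theta_\lambda(\alpha)}N_L(\alpha)\ge\eta/25$.
\end{lem}

\begin{proof}
Write $\sigma=\sigma_\lambda$ and use \eqref{eq:Nbounds} with $r=\sqrt{\theta_\lambda(\alpha)}/2$, so that $ry=\sigma(y)/2$. If $|y'-y|\le\sigma(y)/2$, then $\sigma(y)/2\le\sigma(y')\le3\sigma(y)/2$. By Fubini's theorem and Lemma \ref{lem:gamma}(i),
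\[
\int_A\sqrt{\theta_\lambda}N_L\dP-4\calP(A)\le\int2\sigma(y')\int_{|y-y'|\le\sigma(y')}\frac{Q(dy)}{y}\,L(dy')\le24\int\Gamma_\lambda\,dL.
\]
Also $L^0_\lambda(H_r^-)\ge y/(9\sigma(y))$, which gives (ii) because $9e<25$.
\end{proof}

The constant in \eqref{eq:B} comes from the following inequality, proved in the Appendix.

\begin{lem}\label{lem:heat}
Let $V$ be convex and continuous on a compact interval $T$, and put $n_V(\xi)=\int_Te^{\xi t-V(t)}dt/\max_Te^{\xi t-V(t)}$. Then, for every $c>0$,
\[
\int_\R\log_+(c\,n_V(\xi))\,d\xi\le\frac\pi e\,c^2|T|.
\]
\end{lem}

\section{Proof of Proposition \ref{pro:unif}}\label{sec:unif}

In this section $c$ and $C$ depend only on $\Omega$. By \cite[Theorem 4.4]{mj00}, a region of small area $s$ has squared perimeter at least $4\pi s-Cs^2$. The Cheeger constant of $\Omega$ is positive, so there is $\kappa>0$ such that the squared perimeter is at least $4\pi s/(1+\kappa s)$ for all $s\le1/2$.

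For a Lipschitz function $u$ put $f(t)=u^*(e^{-t})$, $t\ge t_0:=\log2$. This function is bounded, non-decreasing and Lipschitz, and $f(t_0)$ is the median of $u$. The P\'olya--Szeg\H{o} inequality gives
\begin{equation}
\int_{\{u>f(t_1)\}}|\nabla u|^2\ge4\pi\int_{t_1}^\infty\omega f'^2dt,\qquad\omega(t)=\frac1{1+\kappa e^{-t}},\quad t_1\ge t_0.
\label{eq:ps}
\end{equation}
Let $\phi$ be the least concave majorant of $f$ on $[t_0,\infty)$, and put
\[
\calA_\lambda(u)=\sum_\pm\int_{t_0}^\infty\{\Gamma_\lambda(\phi')+\lambda^{-1}(f'-\phi')^2\}\,dt,\qquad\bar u=\int_\Omega u.
\]

\begin{lem}\label{lem:D}
Let $0<\lambda\le\bl$ and let $u$ be Lipschitz.

{\rm(i)} $D_\lambda(u)+\bar u\int_I\alpha\dP\ge c\,\calA_\lambda(u)-C$.

{\rm(ii)} Suppose that $\mu=|\{u>k\}|=e^{-t_1}\in(0,1/2]$. Let $\psi$ be the least concave majorant of $f$ on $[t_1,\infty)$, and for $\alpha>0$ put
\[
d_\alpha=\ell_\alpha(u\wedge k)-(\alpha k-t_1)\ge0,\qquad h_\alpha=\int_{t_1}^\infty(\alpha\psi'-1)_+dt,
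\]
where $u\wedge k=\min\{u,k\}$. Then
\[
D_\lambda(u)\ge D_\lambda(u\wedge k)+(1-C\mu)\int_{t_1}^\infty\Gamma_\lambda(\psi')dt+\int_{(0,1]}\min\{d_\alpha,h_\alpha\}\dP-C\mu.
\]
\end{lem}

\begin{proof}
Define $\psi$ and $h_\alpha$ as in (ii) for any $t_1\ge t_0$, with $k=f(t_1)$. Then
\[
\sup_{t\ge t_1}(\alpha f-t)=\sup_{t\ge t_1}(\alpha\psi-t)=\alpha k-t_1+h_\alpha.
\]
On each component of $\{\psi>f\}$ the slope $\psi'$ is a non-negative constant, which is zero if the component is unbounded. On a bounded component, $\int\omega(f'-\psi')=\int\omega'(\psi-f)\ge0$. Hence $\int\omega f'^2\ge\int\omega\{\psi'^2+(f'-\psi')^2\}$. From \eqref{eq:ps}, $1-\omega\le\kappa e^{-t}$ and Lemma \ref{lem:gamma}(iii) we obtain
\begin{align}
&\frac1{2\lambda}\int_{\{u>k\}}|\nabla u|^2-\int_{(0,1]}h_\alpha\dP\nonumber\\
&\qquad\ge\int_{t_1}^\infty\Big\{\omega\Gamma_\lambda(\psi')+\frac{2\pi}\lambda\omega(f'-\psi')^2-\kappa e^{-t}\Big(4+2\sqrt{\Gamma_\lambda(\psi')}\Big)\Big\}dt.
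\label{eq:basic}
\end{align}
For $\alpha>0$,
\[
\ell_\alpha(u)=\alpha k-t_1+\max\{d_\alpha,h_\alpha\}=\ell_\alpha(u\wedge k)+h_\alpha-\min\{d_\alpha,h_\alpha\},
\]
while $\ell_\alpha(u)=\ell_\alpha(u\wedge k)$ for $\alpha\le0$. Thus (ii) follows from \eqref{eq:basic} and $2\sqrt{\Gamma_\lambda}\le1+\Gamma_\lambda$.

For (i) take $t_1=t_0$ for both signs. Then
\[
\int_I\ell_\alpha(u)\dP=f(t_0)\int_I\alpha\dP-t_0+\sum_\pm\int_{(0,1]}h_\alpha\dP.
\]
Moreover,
\[
\Big|(\bar u-f(t_0))\int_I\alpha\dP\Big|\le\sum_\pm\int_{t_0}^\infty m_\lambda\phi'e^{-t}dt\le\sum_\pm\int_{t_0}^\infty\Big(4+2\sqrt{\Gamma_\lambda(\phi')}\Big)e^{-t}dt.
\]
Since $\omega\ge1/(1+\kappa)$, Young's inequality absorbs the square roots here and in \eqref{eq:basic}.
\end{proof}

We use the following test functions. Let $\psi$ be concave and non-decreasing on $[0,\infty)$, with $\psi(0)=0$ and $\psi'\in L^2\cap L^\infty$. On an isothermal disc $B_r$ put $w_\psi(x)=\psi(2\log(r/|x|))$, and extend it by zero. If the conformal factor is at least $\rho$ on $B_r$, then
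\begin{equation}
\int_\Omega|\nabla w_\psi|^2=4\pi\int_0^\infty\psi'^2dt,\qquad\int_{B_r}e^{\alpha w_\psi}\ge\rho\pi r^2\int_0^\infty e^{\alpha\psi-t}dt,
\label{eq:test}
\end{equation}
and $0\le\bar w_\psi\le Cr^2\sup\psi'$. Note also that
\begin{equation}
\log\int_0^\infty e^{\alpha\psi-t}dt=\int_0^\infty(\alpha\psi'-1)_+dt+\log N_\psi(\alpha).
\label{eq:test2}
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro:unif}]
Let $u\in E$ be Lipschitz. The half of $\Omega$ on which $\alpha u$ is below its median contributes at most $e^{\ell_\alpha(u)}$ to $\int_\Omega e^{\alpha u}$. Hence
\begin{equation}
M_u(\alpha)\le1+N_\phi(\alpha)\quad(\alpha>0),\qquad M_u(0)=2,
\label{eq:MN}
\end{equation}
and Lemma \ref{lem:N}(i) gives
\begin{equation}
\int_I\sqrt{\theta_\lambda}M_u\dP\le24\calA_\lambda(u)+5.
\label{eq:ui}
\end{equation}
By \eqref{eq:F}, Lemma \ref{lem:D}(i) and Jensen's inequality,
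\begin{equation}
F_\lambda(u)\ge c\,\calA_\lambda(u)-\log(24\calA_\lambda(u)+5)-C.
\label{eq:coercive}
\end{equation}
By density, $\inf_EF_\lambda\ge-C$.

For the upper bound let $\psi$ have slope measure $L_\lambda^0|_{(0,\sqrt\lambda]}$, so that $\int\Gamma_\lambda(\psi')=\pi$. Place $w_\psi$ on a fixed disc, subtract its counterpart for negative intensities on a disjoint disc, and call the result $w$. Then $|\bar w|\int|\alpha|\dP\le C\sqrt\lambda\,m_\lambda\le C$. For $\alpha\ge\lambda^{-1/2}$, \eqref{eq:test}, \eqref{eq:test2} and Lemma \ref{lem:N}(ii) give
\[
\log\int_\Omega e^{\alpha(w-\bar w)}+\frac12\log\theta_\lambda(\alpha)\ge\int_0^\infty(\alpha\psi'-1)_+dt-\alpha|\bar w|-C.
\]
This also holds for $0\le\alpha<\lambda^{-1/2}$. Indeed, the first term is non-negative by Jensen's inequality, $\alpha\psi'\le1$, and $\theta_\lambda(\alpha)\ge1-\lambda\alpha m_\lambda/2\pi\ge1-\sqrt{2/\pi}$. Integrating in $\alpha$ yields $F_\lambda(w-\bar w)\le2\pi+C$.
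\end{proof}

\section{Proof of Proposition \ref{pro:1d}}\label{sec:1d}

For a positive gap $U=(\alpha_1,\alpha_2)$ write $U'=(1/\alpha_2,1/\alpha_1)$. Since $\sigma=\sigma_{\bl}$ is $1$-Lipschitz and vanishes at both ends of $U'$, the measure $L^0=L^0_{\bl}$ is locally finite in $U'$ and has infinite mass near both ends. Any measure on $U'$ with these properties and with $\int\Gamma dL<\infty$ is the slope measure of a competitor in \eqref{eq:b}. By Lemma \ref{lem:gamma}(ii),
\begin{equation}
\int_{U'}\Gamma\,dL^0=\frac\pi{\bl}(\alpha_1^{-2}-\alpha_2^{-2})=\frac12\calP(U)>0.
\label{eq:cost}
\end{equation}

\begin{lem}\label{lem:b}
There is an absolute constant $C$ such that $|b(U)|\le C\calP(U)$. Moreover, $\int\Gamma(\phi')\le C\calP(U)$ for every competitor whose energy is at most $b(U)+\calP(U)$.
\end{lem}

\begin{proof}
The competitor $L^0|_{U'}$ gives $b(U)\le(\frac12+\log25)\calP(U)$ by Lemma \ref{lem:N}(ii). If $\int\Gamma(\phi')=X\calP(U)$, then the energy of $\phi$ is at least $(X-\log(24X+4))\calP(U)$, by Lemma \ref{lem:N}(i) and Jensen's inequality.
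\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:1d}]
Fix $0<\eta<1$. Sums run over the gaps in $(z,\infty)$. Put $Z_z=Z\cap[z,1]$ and $\eps=1-\lambda/\bl$, so that $\theta_\lambda=\eps$ on $Z$.

\smallskip
{\it Step 1. The upper bound.} For each gap choose a competitor with energy at most $b(U)+\eta\calP(U)$, and let $L_U$ be its slope measure. On $(0,1/z]$ put
\[
L_\lambda=\frac{\Gamma}{\Gamma_\lambda}\sum_UL_U|_{U'}+(\chi_Y+\eta)L_\lambda^0.
\]
By Lemmas \ref{lem:gamma}(ii) and \ref{lem:b},
\begin{equation}
\lim_{\lambda\uparrow\bl}\int\Gamma_\lambda dL_\lambda=\sum_U\int\Gamma dL_U+\frac12\calP(Z_z)+\frac\eta2\calP((z,1])<\infty.
\label{eq:upcost}
\end{equation}
As $\Gamma_\lambda\ge2\pi\eps y^2/\lambda$ and $L_\lambda$ has infinite mass near $0$, it is the slope measure of a function $\psi_\lambda$ on $[0,\infty)$ with $\psi_\lambda'\in L^2$ and $0<\psi_\lambda'\le1/z$.

Let $\alpha=1/y\in U$, and let $H$ be $\{y\}$ or $H_r^\pm$. If $H\subset U'$, then $\liminf L_\lambda(H)\ge L_U(H)$ by monotone convergence. Otherwise $H$ contains an end of $U'$ and $L_\lambda(H)\to\infty$. By \eqref{eq:N} and Fatou's lemma,
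\[
\liminf_{\lambda\uparrow\bl}N_{L_\lambda}(\alpha)\ge N_{L_U}(\alpha).
\]

Next, by Lemma \ref{lem:gamma}(ii), for $\calP$-a.e.\ $\alpha\in Z_z$ the point $y=1/\alpha$ is a density point of $Y\cap(0,1/z]$. Since $L^0_\lambda=dy/(\eps y)$ on $Y$, at such a point $L_\lambda(H_r^\pm)\ge(1-o(1))r/\eps$ as $r\to0$, uniformly in $\lambda$. Therefore $\limsup\eps^{-1/2}g_\pm(\eps^{-1/2}\tau)\le\tau$, and
\[
\liminf_{\lambda\uparrow\bl}\sqrt\eps N_{L_\lambda}(\alpha)\ge2\int_0^\infty e^{-\tau^2/2}d\tau=\sqrt{2\pi}.
\]

Finally, $\sqrt{\theta_\lambda}N_{L_\lambda}\ge\eta/25$ on $(z,1]$ by Lemma \ref{lem:N}(ii). Fatou's lemma and \eqref{eq:upcost} now give $\limsup S_\lambda(\psi_\lambda)\le\calB(z)+2\eta$.

\smallskip
{\it Step 2. The lower bound on the gaps.} Let $\lambda_i\uparrow\bl$ and $S_{\lambda_i}(\psi_i)\le C$. Write $\theta_i,\Gamma_i,\eps_i,L_i,N_i$ for the associated objects. By Lemma \ref{lem:N}(i) and Jensen's inequality, $\int\Gamma_idL_i$ is bounded, and hence so is $\int_{(z,1]}\sqrt{\theta_i}N_i\dP$.

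On each gap $U$, let $\tilde N_i$ be the function \eqref{eq:N} of the competitor $(L_i+\eta L^0)|_{U'}$. This measure is infinite on every $H_r^\pm$ that leaves $U'$, so
\[
\tilde N_i\ge\max\{N_i,\eta/(25\sqrt\theta)\}\quad\mbox{on }U.
\]
Consequently,
\[
\log(\sqrt{\theta_i}N_i)-\log(\sqrt\theta\tilde N_i)\le\min\Big\{\frac12\log\frac{\theta_i}\theta,\ \log_+\frac{25\sqrt{\theta_i}N_i}\eta\Big\}\quad\mbox{on }(z,1]\setminus Z.
\]
The right-hand side tends to zero pointwise and is uniformly integrable. By \eqref{eq:b} and \eqref{eq:cost},
\begin{equation}
\int_{(z,1]\setminus Z}\log(\sqrt{\theta_i}N_i)\dP\le\int\Gamma\,dL_i-\sum_Ub(U)+\eta+o(1).
\label{eq:gaps}
\end{equation}

\smallskip
{\it Step 3. The lower bound on $Z$.} Cover $[1,1/z]$ by finitely many disjoint intervals $H=[y_0,y_1)$ with $y_1\le(1+\eta)y_0$. Fix one of them. Let $T$ be the closure of the interval $\{\psi_i'\in H\}$, so that $|T|=L_i(H)$, and put $V=-\psi_i/y_1$ on $T$. For $y_0<y<y_1$ we split the integral defining $N_i(1/y)$ according to whether $\psi_i'$ lies in, above or below $H$. This gives
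\[
N_i(1/y)\le n_V(-y/y_1)+\frac y{y_1-y}+\frac y{y-y_0},
\]
where $n_V=0$ if $|T|=0$. Apply Lemma \ref{lem:heat} with $c=c_i:=\sqrt{e\eps_i/2\pi}\to0$, and use $\log_+(X+X')\le\log_+X+\log(1+X')$. We obtain
\[
\int_H\log_+(c_iN_i(1/y))\,dy\le\frac{\eps_iy_1}2L_i(H)+o(1).
\]
On $Y\cap H$ the density of $Q$ is at most $4\pi y_1/\bl$, and $\Gamma_i-\Gamma\ge2\pi\eps_iy^2/\bl$. Summing over $H$ yields
\begin{equation}
\int_{Z_z}\log(\sqrt{\theta_i}N_i)\dP\le(1+\eta)^2\int(\Gamma_i-\Gamma)dL_i+\frac12\Big(\log\frac{2\pi}e\Big)\calP(Z_z)+o(1).
\label{eq:onZ}
\end{equation}
Adding \eqref{eq:gaps} and \eqref{eq:onZ} gives $\liminf S_{\lambda_i}(\psi_i)\ge\calB(z)-C\eta$. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Near a pole of mass $n>0$, \eqref{eq:pole} shows that $v$ decreases radially at the rate $(n/2\pi+o(1))/|x|$, and that its oscillation on circles tends to zero. Thus, in a fixed neighborhood of the pole, there are radii $r=r(k)$ such that
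\begin{equation}
B_r\subset\{v>k\}\subset B_{(1+o(1))r},\qquad k=\Big(\frac n{2\pi}+o(1)\Big)\log\frac1r\qquad\mbox{as }k\to\infty.
\label{eq:round}
\end{equation}
For $v\in\calX$ define $f$, $\phi$ and $d_\alpha$ as in Section \ref{sec:unif}. By \eqref{eq:round}, both $f(t)/t$ and $\phi'(t)$ tend to $1/z_+$. In particular, $M_v$ is finite on $(z_-,z_+)$, and $\ell_\alpha(v)=\infty$ for $\alpha>z_+$.

\begin{lem}\label{lem:def}
For $v\in\calX$, the limit $D(v)$ exists in $(-\infty,+\infty]$. If it is finite, then
\[
\int_{t_0}^\infty\Gamma(\phi')dt<\infty,\qquad\int_{(z_-,z_+)}\sqrt\theta M_v\dP<\infty,\qquad\lim_{k\to\infty}\int_{(z_+,1]}d_\alpha\dP=0.
\]
\end{lem}

\begin{proof}
The truncations are Lipschitz. For large $k_\pm$ and $k'_\pm\ge k_\pm$, Lemma \ref{lem:D}(ii) gives $D(v^{k'})\ge D(v^k)-C|\{v\ne v^k\}|$, so the limit exists and is not $-\infty$. Suppose that it is finite.

The concave majorants of $f\wedge k$ increase to $\phi$, so their derivatives converge a.e. The first assertion follows from Lemma \ref{lem:D}(i) and Fatou's lemma. The second follows from the first, \eqref{eq:MN} and Lemma \ref{lem:N}(i).

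For the third, keep the term $\min\{d_\alpha,h_\alpha\}$ in the comparison of $v^{k'}$ with $v^k$. If $\alpha>z_+$, then $h_\alpha\to\infty$ as $k'_+\to\infty$. Hence
\[
\int_{(z_+,1]}d_\alpha\dP\le D(v)-D(v^k)+C|\{v\ne v^k\}|\to0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lower}
Let $\lambda_i\uparrow\bl$ and let $v_i$ minimize $J_{\lambda_i}$. A subsequence converges, in $L^1(\Omega)$ and in $C^1_{loc}$ outside a finite set, to some $v\in\calX$. Along it,
\begin{equation}
\int_\Omega e^{\alpha v_i}\to\int_\Omega e^{\alpha v}\qquad\mbox{for }\alpha\in I\cap(z_-,z_+),
\label{eq:conv}
\end{equation}
and $\calJ(v)\le\liminf F_{\lambda_i}(v_i)$.
\end{lem}

\begin{proof}
{\it Step 1. The limit has only poles.} We use the following consequence of \cite[Theorem 1]{bm91}. If $\|\Delta u\|_{L^1(B_2)}\le\pi$, $\|u\|_{L^1(B_2)}\le K$ and $|\Delta u|\le Ke^{|u|}$ in $B_2$, then $e^{3|u|}$ is bounded in $L^1(B_{3/2})$. Elliptic estimates then give
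\begin{equation}
\|u\|_{C^{1,1/3}(B_1)}\le C(K).
\label{eq:reg}
\end{equation}

By \eqref{eq:mf} and $\int_\Omega e^{\alpha v_i}\ge1$, we have $\|\Delta v_i\|_1\le2\bl$ and $|\Delta v_i|\le2\bl e^{|v_i|}$. Along a subsequence, $v_i\to v$ in $L^1$ and $|\Delta v_i|$ converges to a measure. Let $\calS$ be the set of its atoms of mass at least $\pi$. As in \cite{ors10}, \eqref{eq:reg} gives $v_i\to v$ in $C^1_{loc}(\Omega\setminus\calS)$, and
\[
-\Delta v=h+\sum_{x\in\calS}n(x)\delta_x,\qquad h\in L^1(\Omega),\quad|h|\le2\bl e^{|v|}.
\]
If $n(x)=0$, then $v$ is $C^1$ near $x$, again by \eqref{eq:reg}.

If $n=n(x)\ne0$, take an isothermal coordinate centered there. On the annulus $A=B_4\setminus B_{1/4}$ put $u_r=v(r\,\cdot)-c_r$, where $c_r$ is the mean of $v(r\,\cdot)$ on $A$. Jensen's inequality on $rA$ gives $\int_\Omega e^{\alpha v_i}\ge cr^2e^{\alpha c_r}$ for all $\alpha\in I$ and large $i$. Hence $|\Delta u_r|\le Ce^{|u_r|}$ on $A$. Also $\|\Delta u_r\|_{L^1(A)}\to0$ as $r\to0$. Since
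\[
r^{-1}\int_{B_{4r}}|x-x'|^{-1}dx\le C\min\{1,r/|x'|\},
\]
Green's formula and dominated convergence give $\nabla u_r\to-\frac n{2\pi}x/|x|^2$ in $L^1(A)$. By \eqref{eq:reg} the convergence is uniform on $|x|=1$. This is \eqref{eq:pole}.

\smallskip
{\it Step 2. The limit belongs to $\calX$.} By Proposition \ref{pro:unif} and \eqref{eq:coercive}, $\calA_{\lambda_i}(v_i)$ is bounded. By \eqref{eq:ui}, the functions $\log_+(\sqrt{\theta_{\lambda_i}}M_{v_i})$ are uniformly integrable, and so $D_{\lambda_i}(v_i)\le C$.

Take $k_+=k_-=k$ large. Then $|\{|v_i|>k\}|\le C/k$, and $D_{\lambda_i}(v_i^k)\ge-C$ by Lemma \ref{lem:D}(i). Apply Lemma \ref{lem:D}(ii) for both signs, with majorants $\psi_i$. It shows first that $\int\Gamma_{\lambda_i}(\psi_i')\le C$, and then that
\begin{equation}
D_{\lambda_i}(v_i)\ge D_{\lambda_i}(v_i^k)+\sum_\pm\int\Gamma_{\lambda_i}(\psi_i')dt-\frac Ck.
\label{eq:split}
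\end{equation}
A term of the sum is omitted if the corresponding level set is empty.

The rearrangements of $v_i$ converge to the continuous function $v^*$ locally uniformly in $(0,1)$. Hence $\ell_\alpha(v_i^k)\to\ell_\alpha(v^k)$ boundedly. By lower semicontinuity of the Dirichlet integral,
\begin{equation}
D(v^k)\le\liminf_{i\to\infty}D_{\lambda_i}(v_i^k)\le C.
\label{eq:lsc}
\end{equation}

Let $n_1\ge n_2\ge\cdots$ be the masses of the positive poles, if there are any, and put $y=n_1/4\pi$. By \eqref{eq:pole} and \eqref{eq:round}, a pole of mass $n$ contributes $(n+o(1))k$ to $\int|\nabla v^k|^2$. Moreover $f(t)/t\to y$, so that $\ell_\alpha(v^k)/k\to(\alpha-1/y)_+$ for $\alpha>0$. The positive poles and intensities therefore contribute
\[
\frac{n_1+n_2+\cdots}{2\bl}-\int_I(\alpha-1/y)_+\dP=\frac{\Gamma(y)}y+\frac{n_2+n_3+\cdots}{2\bl}\ge0
\]
to $\lim D(v^k)/k$, and the same holds for the negative ones. By \eqref{eq:lsc} both contributions vanish. Thus there is at most one pole of each sign, and $4\pi/n_\pm\in Z$.

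\smallskip
{\it Step 3. The energy.} Let $f_i,\phi_i$ be associated with $v_i$. The bound on $\calA_{\lambda_i}(v_i)$ gives $\phi_i-f_i\le C\sqrt t$. Given $0<\alpha<z_+$, choose $y'\in(1/z_+,1/\alpha)$ and then $t_*>t_0$ with
\[
f(t_*)+C\sqrt{t_*}<f(t_0)+y'(t_*-t_0).
\]
For large $i$, concavity gives $f_i(t)\le\phi_i(t)\le f_i(t_0)+y'(t-t_0)$ for all $t\ge t_*$. So \eqref{eq:conv} follows by dominated convergence for the rearrangements. Since $\liminf\ell_\alpha(v_i)\ge\ell_\alpha(v)$ for all $\alpha$, we obtain $\limsup M_{v_i}\le M_v$ on $(z_-,z_+)$. By uniform integrability,
\begin{equation}
\limsup_{i\to\infty}\int_{(z_-,z_+)}\log(\sqrt{\theta_{\lambda_i}}M_{v_i})\dP\le\int_{(z_-,z_+)}\log(\sqrt\theta M_v)\dP.
\label{eq:res}
\end{equation}

For $\alpha>z_+$ we have $-C\le\ell_\alpha(v_i)\to\infty$. Splitting $\Omega$ at the level $k$ gives $M_{v_i}(\alpha)\le e^{k-\ell_\alpha(v_i)}+N_{\psi_i}(\alpha)$. Since $N_{\psi_i}\ge1$,
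\begin{equation}
\int_{(z_+,1]}\log M_{v_i}\dP\le\int_{(z_+,1]}\log N_{\psi_i}\dP+o(1).
\label{eq:conc}
\end{equation}
Recall that $\calP(\{z_\pm\})=0$. Inserting \eqref{eq:split}--\eqref{eq:conc} into \eqref{eq:F} and using Proposition \ref{pro:1d}, we find
\[
\liminf_{i\to\infty}F_{\lambda_i}(v_i)\ge D(v^k)-\frac Ck-\int_{(z_-,z_+)}\log(\sqrt\theta M_v)\dP+\calB(z_+)+\calB(z_-).
\]
It remains to let $k\to\infty$.
\end{proof}

\begin{lem}\label{lem:upper}
For every $v\in\calX$, $\limsup_{\lambda\uparrow\bl}\inf_EF_\lambda\le\calJ(v)$.
\end{lem}

\begin{proof}
We may assume $\calJ(v)<\infty$. Then $D(v)$ is finite and $\log(\sqrt\theta M_v)$ is $\calP$-integrable on $(z_-,z_+)$. We modify $v$ near each pole, and describe this for the positive one. If a pole is absent, nothing is changed on that side, the corresponding terms are omitted, and $\zeta_\pm=\pm\infty$ below.

\smallskip
{\it Step 1. Choice of the level.} Write $z=z_+$. We choose a sequence of pairs $t_2\ge t_1\to\infty$ such that, with
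\[
k=k_+=f(t_1),\qquad y_1=\phi'(t_1+0),\qquad\zeta=\zeta_+=1/y_1\uparrow z,
\]
we have
\begin{equation}
\int_{[\zeta,1]}d_\alpha\dP\to0,\qquad\int_{(0,\zeta)}\log\frac{\int_\Omega e^{\alpha v}}{\int_{\{v\le f(t_2)\}}e^{\alpha v}}\dP\to0.
\label{eq:choice}
\end{equation}

Suppose first that $\phi$ is not eventually affine. Then $\{f=\phi\}$ is unbounded, and we take $t_1$ in this set. For $\alpha\ge\zeta$ the function $\alpha\phi-t$ is non-decreasing on $[t_0,t_1]$, so $d_\alpha=0$. Also $\zeta<z$, so $e^{\zeta v}\in L^1(\Omega)$, and the second condition holds if $t_2$ is large enough in terms of $t_1$.

Suppose next that $\phi$ is eventually affine. Then $\zeta=z$ for large $t_1$, and the first condition follows from Lemma \ref{lem:def}. Here $f(t)\le t/z+C$, so $\int_\Omega e^{\alpha v}\le C/(z-\alpha)$ on $(0,z)$. The logarithm of this bound is $\calP$-integrable, because $\calP((z-r,z))\le Cr$ by Lemma \ref{lem:gamma}(i). The second condition therefore holds with $t_2=t_1$, by dominated convergence.

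\smallskip
{\it Step 2. The test function.} By Proposition \ref{pro:1d} there are functions $\psi_\lambda$, with slope measures $L_\lambda$ on $(0,1/z]$, such that $S_\lambda(\psi_\lambda)\to\calB(z)$. Let $L^\sharp$ be the finite slope measure of $\phi|_{[t_1,t_2]}$. For $0<\eta<1$, let $\psi$ be the function on $[0,\infty)$ with $\psi(0)=0$ and slope measure
\[
L_\lambda+L^\sharp+\eta L^0_\lambda|_{(0,y_1]}.
\]
Then $\psi'\le y_1$, and $\psi'(t)\ge\phi'(t_1+t)$ for a.e.\ $t\in(0,t_2-t_1)$. In both cases of Step 1 it follows that
\begin{equation}
k+\psi(t)\ge f(t_1+t),\qquad0\le t\le t_2-t_1.
\label{eq:above}
\end{equation}
Moreover, $N_\psi\ge N_{\psi_\lambda}$, and $\sqrt{\theta_\lambda}N_\psi\ge\eta/25$ on $[\zeta,z]$. Hence
\[
\tilde S_\lambda:=\int_0^\infty\Gamma_\lambda(\psi')dt-\int_{[\zeta,1]}\log(\sqrt{\theta_\lambda}N_\psi)\dP
\]
satisfies
\begin{equation}
\limsup_{\lambda\uparrow\bl}\tilde S_\lambda\le\calB(z)+\int_{t_1}^\infty\Gamma(\phi')dt+\frac{\pi\eta y_1^2}{\bl}+\calP([\zeta,z])\log\frac{25}\eta.
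\label{eq:tS}
\end{equation}

Add $w_\psi$ to $v^k$ on the disc $B_r$ of \eqref{eq:round}, subtract its counterpart at the negative pole, and call the result $w$. In the next displays $o(1)$ refers to $t_1\to\infty$ at both poles, and is uniform in $\lambda$ and $\alpha$. We have $\pi r^2=(1+o(1))e^{-t_1}$ and $\bar w=o(1)$. Since $v^k$ is constant on the discs,
\[
\int_\Omega|\nabla w|^2=\int_\Omega|\nabla v^k|^2+4\pi\sum_\pm\int_0^\infty\psi'^2dt.
\]
For $\alpha\ge\zeta$, \eqref{eq:test} and \eqref{eq:test2} give
\[
\log\int_\Omega e^{\alpha w}\ge\ell_\alpha(v^k)-d_\alpha+\int_0^\infty(\alpha\psi'-1)_+dt+\log N_\psi(\alpha)-o(1).
\]
For $0\le\alpha<\zeta$ we have $(\alpha\psi'-1)_+=0$, and the set $\{v<-k_-\}$ contributes $o(1)$ to $\int e^{\alpha v}$. So \eqref{eq:test} and \eqref{eq:above} give
\[
\log\int_\Omega e^{\alpha w}\ge\log\int_{\{v\le f(t_2)\}}e^{\alpha v}-o(1).
\]
For these $\alpha$ we also have $\log\int_\Omega e^{\alpha v}\ge\ell_\alpha(v^k)+\log M_v(\alpha)$. Integrating in $\alpha$, and using \eqref{eq:choice} and $\theta_\lambda\ge\theta$, we obtain
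\[
F_\lambda(w-\bar w)\le D_\lambda(v^k)-\int_{(\zeta_-,\zeta_+)}\log(\sqrt\theta M_v)\dP+\sum_\pm\tilde S_\lambda+o(1).
\]
Let $\lambda\uparrow\bl$, then $t_1\to\infty$, and finally $\eta\to0$. The conclusion follows from \eqref{eq:tS}, Lemma \ref{lem:def} and $\calP(\{z\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:lower} and \ref{lem:upper}, every sequence of minimizers with $\lambda_i\uparrow\bl$ has a subsequence converging to some $v\in\calX$ with
\[
\inf_\calX\calJ\le\calJ(v)\le\liminf_{i\to\infty}F_{\lambda_i}(v_i)\le\limsup_{i\to\infty}F_{\lambda_i}(v_i)\le\inf_\calX\calJ.
\]
All these numbers are therefore equal, and they are finite by Proposition \ref{pro:unif}.
\end{proof}

\section{Proofs of Theorems \ref{thm:rv} and \ref{thm:sphere}}\label{sec:app}

\begin{lem}
Formula \eqref{eq:explicit} holds.
\end{lem}

\begin{proof}
For such $v$, the function $f(t)-t/z_+$ has a finite limit. Hence $\ell_\alpha(v^k)\to\ell_\alpha(v)$ boundedly on $(z_-,z_+)$, and $d_\alpha\to0$ boundedly on $(z_+,1]$. Let $r_\pm$ be the radii in \eqref{eq:round}, and put $\Lambda_\pm=R(x_\pm)-\frac1{2\pi}\log r_\pm$. By Lemma \ref{lem:gamma}(ii),
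\[
\int_{I\setminus(z_-,z_+)}\ell_\alpha(v^k)\dP=\sum_\pm\Big(\frac{|n_\pm|k_\pm}{\bl}+\frac{n_\pm^2}{8\pi\bl}\log\pi r_\pm^2\Big)+o(1).
\]
The expansion of $G$ gives
\[
\pm k_\pm=u(x_\pm)+n_\pm\Lambda_\pm+n_\mp G(x_+,x_-)+o(1).
\]
By \eqref{eq:round} and integration by parts outside the discs $B_{r_\pm}$,
\[
\int_\Omega|\nabla v^k|^2=\int_\Omega|\nabla u|^2+\sum_\pm\big(2n_\pm u(x_\pm)+n_\pm^2\Lambda_\pm\big)+2n_+n_-G(x_+,x_-)+o(1).
\]
On substituting into \eqref{eq:J}, the terms containing $\log r_\pm$ and $u(x_\pm)$ cancel, and \eqref{eq:explicit} remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rv}]
Under residual vanishing, the limit $v$ in Theorem \ref{thm:main} is a sum of Green functions with positive coefficients of total $n=\bl\int\alpha\dP$. As $v\in\calX$, we have $v=nG(\cdot,x_0)$. Lemma \ref{lem:gamma}(ii) now gives $\calP((0,z_+])=0$, $z_+=\min Z$ and $n^2=8\pi\bl p$. By \eqref{eq:explicit},
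\[
\calJ(nG(\cdot,x))=\calB(\min Z)-p\,(4\pi R(x)+\log\pi)\qquad\mbox{for every }x\in\Omega.
\]
Since $v$ minimizes $\calJ$, the point $x_0$ maximizes $R$, and \eqref{eq:rv} follows.

For the measure in the example, $\int\beta\dP=2a$. The function $\int(\alpha\beta-\alpha^2)_+\calP(d\beta)$ equals $\alpha(2a-\alpha)$ on $[0,a]$, $a^2$ on $[a,1/2]$, and $4a^2\alpha(1-\alpha)$ on $[1/2,1]$. Thus
\[
\bl=\frac{2\pi}{a^2},\quad Z=[a,1/2],\quad\calP(Z)=1-4a^2,\quad\Theta(\lambda)=\frac{1-4a^2}2\log\Big(1-\frac\lambda{\bl}\Big).
\]
If $\calJ(v)<\infty$, then $\calP(Z\cap(0,z_+))=0$, so $z_+=a$. For a limit of minimizers, the pole therefore has mass $4\pi/a=\bl\int\alpha\dP$, which is the whole mass of $\lim\nu_i$. Hence residual vanishing occurs.

The only gap is $U=(1/2,\infty)$. We have $\theta(1)=1$ and $\Gamma(y)=a^2(1-|y-1|)^2$ on $[0,2]$. With $q=\phi-t-\max(\phi-t)$,
\[
b(U)=4a^2\inf_q\Big\{\frac14\int_\R(1-|q'|)^2dt-\log\int_\R e^qdt\Big\}.
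\]
Use $\log X\le X/4+\log4-1$, together with
\[
(1-|q'|)^2-e^q\ge2|q'|\big(\sqrt{1-e^q}-1\big),\qquad\int_{-\infty}^0\big(\sqrt{1-e^q}-1\big)dq=\log4-2.
\]
These show that the expression in braces is at least $-1$. Equality holds for $e^q=\cosh^{-2}(t/2)$. So $b(U)=-4a^2$, and \eqref{eq:rv} becomes \eqref{eq:example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Call $\calP$ \emph{simple} if its restriction to $I\setminus\{0\}$ is a point mass. In that case $v=0$ minimizes $J_{\bl}$, by Onofri's inequality \cite{onofri82}.

Now let $v_i\to v$ be as in Lemma \ref{lem:lower}, or let $\lambda_i=\bl$ and let $v_i=v$ be a minimizer of $J_{\bl}$. Suppose that there is $z\in Z\cap(z_-,z_+)$; in the second case this is automatic. It suffices to show that $\calP$ is simple. We may assume $z>0$.

Spherical symmetrization preserves minimality, convergence in $L^1$, and the numbers $z_\pm$. We may therefore assume that $v_i$ is a non-increasing function of the area $s\in(0,1)$ of the cap about the north pole. Dropping the index $i$, put
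\[
\Phi_\alpha(s)=\frac{\int_0^se^{\alpha v}}{\int_0^1e^{\alpha v}},\qquad c_\alpha=\int_0^1(1-2s)\Phi_\alpha'\,ds=2\int_0^1\Phi_\alpha\,ds-1.
\]
Then $\Phi_0(s)=s$. The derivative $\partial_\alpha\Phi_\alpha(s)$ is the covariance of $v$ and $\chi_{(0,s)}$ under $d\Phi_\alpha$. So $\Phi_\alpha(s)$ is non-decreasing in $\alpha$, and strictly increasing if $v$ is not constant.

We derive an identity of Kazdan--Warner type \cite{kw74} for the intensities in $K=(z,1]$. Integrating \eqref{eq:mf} over a cap gives
\[
-4\pi s(1-s)v'=\lambda\int_I\beta(\Phi_\beta-s)\calP(d\beta).
\]
Since $\Phi_\alpha''=\alpha v'\Phi_\alpha'$,
\[
c_\alpha=-\int_0^1s(1-s)\Phi_\alpha''\,ds=\frac{\lambda\alpha}{4\pi}\int_0^1\Phi_\alpha'\int_I\beta(\Phi_\beta-s)\calP(d\beta)\,ds.
\]
Put $p=\calP(K)$, $m=\int_K\alpha\dP$ and $W=\int_K\alpha\Phi_\alpha\dP$. Then $\int_0^1W'(W-ms)ds=\frac m2\int_K\alpha c_\alpha\dP$, and hence
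\begin{equation}
\int_K\Big(1-\frac{\lambda m\alpha}{8\pi}\Big)c_\alpha\dP=\frac\lambda{4\pi}\int_0^1W'\int_{I\setminus K}\beta(\Phi_\beta-s)\calP(d\beta)\,ds\ge0.
\label{eq:kw}
\end{equation}

Let $i\to\infty$. For $\alpha\in(z_-,z_+)$, the quantities $\Phi_\alpha$, $\Phi_\alpha'$ and $c_\alpha$ converge to those of the limit $v$, by \eqref{eq:conv}. For $\alpha>z_+$ we have $c_\alpha\to1$, because $\int_\Omega e^{\alpha v_i}\to\infty$ while $v_i$ is bounded above on $[s,1]$ for each $s>0$.

By Lemma \ref{lem:gamma}(ii), $\bl m^2=8\pi p$. The weight in \eqref{eq:kw} therefore tends to $1-p\alpha/m$, which is strictly decreasing and has mean zero on $K$. Since $\lim c_\alpha$ is non-decreasing, Chebyshev's inequality shows that $\lim c_\alpha$ is $\calP$-a.e.\ constant on $K$, and that both sides of \eqref{eq:kw} tend to zero. There are three cases.

If $z_+<\infty$, then $\lim c_\alpha<1$ on $(z,z_+)$ and $\lim c_\alpha=1$ on $(z_+,1]$. Both sets have positive measure by Lemma \ref{lem:gamma}(ii), so this case cannot occur.

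If $z_+=\infty$ and $v\not\equiv0$, then $\lim c_\alpha$ is strictly increasing on $K$, so $\calP|_K$ is a point mass. Moreover, $\liminf\beta(\Phi_\beta(s)-s)>0$ for all $\beta\ne0$ and $0<s<1$; by monotonicity in $\beta$ it is enough to see this for small $|\beta|$. Fatou's lemma in \eqref{eq:kw} gives $\calP(I\setminus(K\cup\{0\}))=0$, so $\calP$ is simple.

If $v\equiv0$, then $0$ minimizes $J_{\bl}$. The first eigenvalue of the sphere of unit area is $8\pi$, so the second variation gives $\bl\int_I\alpha^2\dP\le8\pi$. That is, $p\int_I\alpha^2\dP\le m^2$, and $\calP$ is simple by the equality case of the Cauchy--Schwarz inequality.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:heat}}

We follow the Legendre transform of $V$ along the heat flow, an idea taken from \cite{cgnt24}. The resulting inequality is related to the lower bounds for the entropic transport cost in \cite{ct21}.

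We may assume $|T|>0$. It suffices to show that
\begin{equation}
\int_A\log n_V\,d\xi\le\frac{|A|}2\log\frac{2\pi|T|}{|A|}
\label{eq:A}
\end{equation}
for every bounded Borel set $A$ with $|A|>0$. Indeed, \eqref{eq:A} implies
\[
\int_A\log(c\,n_V)\,d\xi\le\frac{|A|}2\log\frac{2\pi c^2|T|}{|A|}\le\frac\pi ec^2|T|,
\]
and we let $A$ exhaust $\{c\,n_V>1\}$. By approximation we may also assume that $V-\delta t^2/2$ is convex for some $\delta>0$.

Let $\gamma_s$ be the centered Gaussian density of variance $s$, and put $e^{-V_s}=\gamma_s*(e^{-V}\chi_T)$. Then $V_s'(t)=(t-a_s(t))/s$, where $a_s(t)\in T$ is the mean of the probability measure proportional to $\gamma_s(t-\cdot)e^{-V}\chi_T$. Its derivative $a_s'$ is the variance of that measure divided by $s$. The variance inequality of \cite{bl76} gives $0\le a_s'\le1/(1+\delta s)$.

Thus $V_s'$ is a diffeomorphism of $\R$. Its inverse $t_s(\xi)$ satisfies $t_s(\xi)-s\xi=a_s(t_s(\xi))$, which is non-decreasing and takes values in $T$. Hence
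\[
\int_At_s'(\xi)\,d\xi\le s|A|+|T|.
\]

Put $n_s(\xi)=\int_\R e^{\xi t-V_s}dt/\max_\R e^{\xi t-V_s}$. We have $\partial_s\log\int e^{\xi t-V_s}dt=\xi^2/2$, and the heat equation gives
\[
\partial_s\max_t(\xi t-V_s)=-(\partial_sV_s)(t_s)=\frac12\big(\xi^2-V_s''(t_s)\big).
\]
Therefore $\partial_s\log n_s=1/(2t_s')$, and by the Cauchy--Schwarz inequality,
\begin{equation}
\frac d{ds}\int_A\log n_s\,d\xi\ge\frac{|A|^2}{2(s|A|+|T|)}.
\label{eq:flow}
\end{equation}

Finally, $1/n_s(\xi)$ is the maximum of $\gamma_s*\rho_\xi$, where $\rho_\xi$ is the probability density proportional to $e^{\xi t-V}\chi_T$. Consequently $n_V\le n_s\le\sqrt{2\pi s}\,e^{|T|^2/2s}$. Integrating \eqref{eq:flow} gives
\[
\int_A\log n_V\,d\xi\le\frac{|A|}2\Big(\log2\pi s+\frac{|T|^2}s-\log\frac{s|A|+|T|}{|T|}\Big),
\]
and \eqref{eq:A} follows as $s\to\infty$. \qed

\end{document}
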